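\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hphi}{\widehat{\phi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lower order terms and the Poisson kernel]{Lower order terms in the
$1$-level density for cuspidal newforms via the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The main term in the $1$-level density of a family of $L$-functions is
predicted by random matrix theory, while the lower order terms see the
arithmetic of the family. To compute these terms for families of holomorphic
cuspidal newforms, Miller expanded the prime sum in the explicit formula in
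moments of the Fourier coefficients $\lambda_f(p)$. We give a simpler proof of
his expansion. Once the sum over powers of a Satake parameter is extended to
all integer exponents, it becomes a Poisson kernel and satisfies one linear
equation, from which the coefficient of every moment can be read off. The same
identity evaluates the contribution of the higher moments for the Sato--Tate
and complex multiplication distributions without using their generating
functions.
\end{abstract}

\maketitle

\section{Introduction}

The Generalized Riemann Hypothesis places the non-trivial zeros of an
$L$-function on the critical line. Katz and Sarnak \cite{KaSa} conjectured
that, on average over a family, the zeros closest to the central point are
distributed like the eigenvalues near $1$ of a classical compact group; see
\cite{ILS} for the case of cuspidal newforms. Many families share the same
limit, and Young \cite{Yo} and Miller \cite{Mil1} showed that lower order terms
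can tell them apart. Our subject is the main theorem of \cite{Mil1}, the
expansion on which the examples of that paper rest.

We begin with notation. Let $f$ be a holomorphic cuspidal newform of level
$N_f$ and trivial character, with normalized Fourier coefficients
$\lambda_f(n)$ and Satake parameters $\alpha_f(p)$, $\beta_f(p)$, so that
$\lambda_f(p)=\alpha_f(p)+\beta_f(p)$. As in \cite{Mil1}, we start from the
standard facts
\begin{equation}\label{eq:satake}
\begin{cases}
\beta_f(p)=\alpha_f(p)^{-1} \text{ and } |\alpha_f(p)|=1 & \text{if } p\nmid N_f,\\
\beta_f(p)=0 & \text{if } p\mid N_f,
\end{cases}
\end{equation}
where $|\alpha_f(p)|=1$ is Deligne's theorem \cite{De}.

Let $\F$ be a finite family of such forms, with weights $w_R(f)\ge0$ of total
mass $W_R(\F)>0$. Let $\phi$ be an even Schwartz function with $\hphi$
compactly supported. The scaling parameter $R$ may be any number greater than
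$1$; in applications $\log R$ is the average log-conductor. Throughout we write
\[
u_p\ =\ \frac{\log p}{\log R}.
\]
The explicit formula \cite[(4.11)--(4.13)]{ILS} splits the $1$-level density of
$\F$ into a term coming from the conductors and Gamma factors, and the prime sum
\begin{equation}\label{eq:defS}
S(\F)\ =\ -\frac{2}{W_R(\F)}\sum_{f\in\F}w_R(f)\sum_p u_p\sum_{m=1}^\infty
\frac{\alpha_f(p)^m+\beta_f(p)^m}{p^{m/2}}\,\hphi(mu_p).
\end{equation}
Put $S(p)=\{f\in\F: p\nmid N_f\}$ and, with $0^0=1$, define the moments
\begin{equation}
\begin{gathered}
A_{r,\F}(p)\ =\ \sum_{f\in S(p)}\frac{w_R(f)}{W_R(\F)}\lambda_f(p)^r,\qquad
A'_{r,\F}(p)\ =\ \sum_{f\in\F\setminus S(p)}\frac{w_R(f)}{W_R(\F)}\lambda_f(p)^r,\\
\widetilde A_\F(p)\ =\ \sum_{f\in S(p)}\frac{w_R(f)}{W_R(\F)}\,
\frac{\lambda_f(p)^3}{p+1-\lambda_f(p)\sqrt p}.
\end{gathered}
\end{equation}

\begin{thm}[Miller's expansion of $S(\F)$; {\cite[Theorem 1.1]{Mil1}}]\label{thm:main}
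With an absolute implied constant,
\begin{equation}
S(\F)\ =\ S_{A'}(\F)+S_0(\F)+S_1(\F)+S_2(\F)+S_A(\F)
+O\left(\frac{\|\hphi''\|_\infty}{\log^3R}\right),
\end{equation}
where
\begin{align*}
S_{A'}(\F)\ &=\ -2\sum_p\sum_{m=1}^\infty\frac{A'_{m,\F}(p)}{p^{m/2}}\,u_p\,\hphi(mu_p),\\
S_0(\F)\ &=\ 2\sum_p\frac{2A_{0,\F}(p)}{p}\,u_p\,\hphi(2u_p)
 -2\hphi(0)\sum_p\frac{2A_{0,\F}(p)}{p(p+1)}\,u_p,\\
S_1(\F)\ &=\ -2\sum_p\frac{A_{1,\F}(p)}{p^{1/2}}\,u_p\,\hphi(u_p)
 +2\hphi(0)\sum_p\frac{A_{1,\F}(p)(3p+1)}{p^{1/2}(p+1)^2}\,u_p,\\
S_2(\F)\ &=\ -2\sum_p\frac{A_{2,\F}(p)}{p}\,u_p\,\hphi(2u_p)
 +2\hphi(0)\sum_p\frac{A_{2,\F}(p)(4p^2+3p+1)}{p(p+1)^3}\,u_p,\\
S_A(\F)\ &=\ -2\hphi(0)\sum_p\sum_{r=3}^\infty
 \frac{A_{r,\F}(p)\,p^{r/2}(p-1)}{(p+1)^{r+1}}\,u_p.
\end{align*}
Moreover, $S_A(\F)$ is equal to
\begin{equation}
S_{\widetilde A}(\F)\ =\ -2\hphi(0)\sum_p
\frac{\widetilde A_\F(p)\,p^{3/2}(p-1)}{(p+1)^3}\,u_p.
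\end{equation}
\end{thm}

We know of two earlier proofs, both due to Miller.\footnote{We follow the
numbering of the arXiv version of \cite{Mil1}, and correct two misprints there.
The sign $\sum_p$ is missing from the second term of $S_1(\F)$, and the last
display of \S2.2 has $p^2+3p+1$ where the statement of the theorem correctly
has $4p^2+3p+1$.} After a Taylor expansion of $\hphi$, the problem is to expand
\begin{equation}\label{eq:defM}
M\ =\ \sum_{m=3}^\infty\frac{\alpha^m+\alpha^{-m}}{p^{m/2}}
\qquad(|\alpha|=1)
\end{equation}
in powers of $\lambda=\alpha+\alpha^{-1}$. The first proof
\cite[\S2.2]{Mil1} sums two geometric series, combines the fractions, and
rewrites the numerator as a cubic in $\lambda$. It then multiplies this cubic
by a third geometric series, so that each coefficient has to be assembled from
as many as four pieces. The second proof \cite{Mil2} writes each
$\alpha^m+\alpha^{-m}$ as a polynomial in $\lambda$. It explains why the factor
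$p^{r/2}(p-1)/(p+1)^{r+1}$ has the same shape for every $r$, but it needs an
identity for polylogarithms and an interchange of conditionally convergent sums.

We prove Theorem \ref{thm:main} by completing $M$ to the two-sided sum
$K=\sum_{m\in\Z}\alpha^mp^{-|m|/2}$. Multiplication by $\lambda$ only shifts
the index, and this gives
\[
K\ =\ \frac{p-1}{p+1}+\frac{\lambda\sqrt p}{p+1}\,K.
\]
Thus $K$ is a pure geometric series in $\lambda$. Its terms of degree at least
$3$ are exactly those in $S_A(\F)$, and each of the three remaining
coefficients of $M$ is found by one subtraction. There is no cubic numerator,
no product of series, and no conditionally convergent sum. We also need only
one Taylor approximation, where \cite{Mil1} makes two.

\begin{rek}
The closed form of $K$ is classical. It is the Poisson kernel of the unit disc
at radius $p^{-1/2}$, and the shift is the usual check that $p^{-|m|/2}$ is a
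Green's function on $\Z$. It has also appeared in this subject before. Since
$K$ is $1-1/p$ times the Euler factor at the central point, it is visible in
Young's constants $e_i(a_0,b_0)$ \cite[\S1.2]{Yo}. For an elliptic curve $E$ we
have $K=(p-1)/\#E(\mathbb F_p)$, a quantity familiar from the Mestre--Nagao
sums (see \cite[\S3]{KV}). Young, and more recently Amit et al.\ \cite{Am},
expand the explicit formula in the coefficients $\lambda_f(p^m)$, whereas
Theorem \ref{thm:main} uses the powers $\lambda_f(p)^r$. The theorem and the
idea of the Taylor step are taken from \cite{Mil1}; our contribution is the
shorter route between them.
\end{rek}

The complete proof of Theorem \ref{thm:main} occupies \S\ref{sec:taylor} and
\S\ref{sec:poisson}, and uses nothing about newforms beyond \eqref{eq:satake}.
We then show that the same identity shortens two later computations of
\cite{Mil1}: the evaluation of the $r\ge3$ terms for the limiting distributions
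(\S\ref{sec:higher}) and for newforms of prime level (\S\ref{sec:newforms}).

\section{Explicit Formulas}

\subsection{The Contribution of One Prime}\label{sec:taylor}

Fix $p$ and $f\in S(p)$. Write $\alpha=\alpha_f(p)$ and $\lambda=\lambda_f(p)$,
and let $M$ be as in \eqref{eq:defM}. Since $\hphi$ is even we have
$\hphi'(0)=0$, so $|\hphi(u)-\hphi(0)|\le\frac12\|\hphi''\|_\infty u^2$ for all
real $u$. We apply this at $u=mu_p$ for every $m\ge3$. As
$\alpha^2+\alpha^{-2}=\lambda^2-2$, $|\alpha^m+\alpha^{-m}|\le2$ and
$\sum_{m\ge3}m^2p^{-m/2}\ll p^{-3/2}$, we obtain
\begin{equation}\label{eq:local}
\sum_{m=1}^\infty\frac{\alpha^m+\alpha^{-m}}{p^{m/2}}\,\hphi(mu_p)
\ =\ \frac{\lambda}{\sqrt p}\,\hphi(u_p)+\frac{\lambda^2-2}{p}\,\hphi(2u_p)
+\hphi(0)M+O\left(\frac{\|\hphi''\|_\infty u_p^2}{p^{3/2}}\right)
\end{equation}
with an absolute implied constant.

\subsection{The Expansion in Moments}\label{sec:poisson}

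\begin{proof}[Proof of Theorem \ref{thm:main}]
With $p$ and $f$ as above, consider the absolutely convergent sum
\begin{equation}\label{eq:K1}
K\ :=\ \sum_{m\in\Z}\frac{\alpha^m}{p^{|m|/2}}
\ =\ \frac{p-2}{p}+\frac{\lambda}{\sqrt p}+\frac{\lambda^2}{p}+M.
\end{equation}
Multiply by $\lambda\sqrt p=(\alpha+\alpha^{-1})\sqrt p$. The coefficient of
$\alpha^m$ becomes $\sqrt p\,(p^{-|m-1|/2}+p^{-|m+1|/2})$, which is
$(p+1)p^{-|m|/2}$ if $m\ne0$ and is $2$ if $m=0$. Hence
\[
\lambda\sqrt p\,K\ =\ (p+1)K-(p-1).
\]
Since $|\lambda|\sqrt p/(p+1)\le2\sqrt p/(p+1)\le2\sqrt2/3<1$, it follows that
\begin{equation}\label{eq:K2}
K\ =\ \frac{p-1}{p+1-\lambda\sqrt p}
\ =\ \frac{p-1}{p+1}+\frac{\sqrt p\,(p-1)}{(p+1)^2}\,\lambda
+\frac{p(p-1)}{(p+1)^3}\,\lambda^2+T_p(\lambda),
\end{equation}
where $T_p(\lambda)$ is the rest of the geometric series:
\begin{equation}\label{eq:T}
T_p(\lambda)\ =\ \sum_{r=3}^\infty\frac{p^{r/2}(p-1)}{(p+1)^{r+1}}\,\lambda^r
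\ =\ \frac{p^{3/2}(p-1)}{(p+1)^3}\cdot\frac{\lambda^3}{p+1-\lambda\sqrt p}.
\end{equation}
Now subtract \eqref{eq:K1} from \eqref{eq:K2}. The three numerators that arise are
\begin{gather*}
p(p-1)-(p-2)(p+1)\ =\ 2,\qquad p(p-1)-(p+1)^2\ =\ -(3p+1),\\
p^2(p-1)-(p+1)^3\ =\ -(4p^2+3p+1),
\end{gather*}
and therefore
\begin{equation}\label{eq:M}
M\ =\ \frac{2}{p(p+1)}-\frac{3p+1}{\sqrt p\,(p+1)^2}\,\lambda
-\frac{4p^2+3p+1}{p(p+1)^3}\,\lambda^2+T_p(\lambda).
\end{equation}

Insert \eqref{eq:M} in \eqref{eq:local}, multiply by $-2u_pw_R(f)/W_R(\F)$, and
sum over $f\in S(p)$ and over $p$. We may regroup freely: $\hphi(mu_p)$
vanishes for all but finitely many pairs $(p,m)$ with $m\ge1$, and the absolute
values of the terms on the right of \eqref{eq:M}, including those of the series
$T_p(\lambda)$, add up to $O(p^{-3/2})$. The terms of degree $0$, $1$ and $2$
in $\lambda$ give $S_0(\F)$, $S_1(\F)$ and $S_2(\F)$. The two expressions for
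$T_p(\lambda)$ in \eqref{eq:T} give $S_A(\F)$ and $S_{\widetilde A}(\F)$, which
are thus equal. The weights being non-negative, the errors total
\[
\ll\ \frac{\|\hphi''\|_\infty}{\log^3R}\sum_p\frac{\log^3p}{p^{3/2}}
\ \ll\ \frac{\|\hphi''\|_\infty}{\log^3R}.
\]
The remaining terms of \eqref{eq:defS} have $f\notin S(p)$, so that
$\alpha_f(p)^m+\beta_f(p)^m=\lambda_f(p)^m$, and their sum is $S_{A'}(\F)$.
\end{proof}

\subsection{The $r\ge3$ Terms for the Limiting Distributions}\label{sec:higher}

In \cite[Lemma 2.3]{Mil1} the following averages are obtained from the
generating functions of the Catalan numbers and of the central binomial
coefficients. By \eqref{eq:M}, the only moments we need to compute are the
first two.

\begin{lem}
The averages of $T_p(2\cos\theta)$ for the Sato--Tate distribution and for its
complex multiplication analogue (at a split prime) are, respectively,
\begin{equation}\label{eq:STCM}
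\frac2\pi\int_0^\pi T_p(2\cos\theta)\sin^2\theta\,d\theta
\ =\ \frac{(2p+1)(p-1)}{p(p+1)^3},\qquad
\frac1\pi\int_0^\pi T_p(2\cos\theta)\,d\theta\ =\ \frac{2(3p+1)}{(p+1)^3}.
\end{equation}
\end{lem}

\begin{proof}
The derivation of \eqref{eq:M} is valid for every $\alpha=e^{i\theta}$. The two
densities are $(1-\cos2\theta)/\pi$ and $1/\pi$. Both are orthogonal to
$\cos m\theta$ for $m=1$ and for $m\ge3$, so $\lambda$ and $M$ have average
zero. If $v$ is the average of $\lambda^2$, then by \eqref{eq:M} the average of
$T_p(\lambda)$ is
\begin{equation}\label{eq:v}
\frac{v(4p^2+3p+1)-2(p+1)^2}{p(p+1)^3}.
\end{equation}
We have $v=1$ in the first case and $v=2$ in the second.
\end{proof}

\section{Example: Cuspidal newforms of prime level}\label{sec:newforms}

Fix an even weight $k\ge2$, and let $\F=H_k^\ast(N)$ be the set of newforms of
weight $k$ and large prime level $N$. We use the harmonic weights
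$w_R(f)=\zeta(2)/L(1,\mathrm{sym}^2f)$, and write $\langle\,\cdot\,\rangle$ for
the weighted average over $\F$. The Petersson formula for newforms
\cite[Corollary 2.10]{ILS} gives
\begin{equation}\label{eq:petersson}
\langle\lambda_f(n)\rangle\ \ll_k\ \frac{n^{1/4}\log(2nN)}{N}
\qquad(n>1,\ N\nmid n).
\end{equation}
For this family the delicate piece of Theorem \ref{thm:main} is $S_A(\F)$,
which is treated in \cite[Appendix A]{Mil1} by truncating the sum over $r$.
With \eqref{eq:M} we need neither this truncation nor a bound on the support of
$\hphi$.

\begin{lem}
If $\log R\asymp\log N$, then
\begin{equation}
S_A(\F)\ =\ -\frac{2\hphi(0)}{\log R}\sum_p\frac{(2p+1)(p-1)\log p}{p(p+1)^3}
+O_{k,\phi}\big(N^{-1/2}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $p<N$, so that $S(p)=\F$. For $m\ge2$ the Hecke relations give
$\alpha_f(p)^m+\beta_f(p)^m=\lambda_f(p^m)-\lambda_f(p^{m-2})$. Thus, with
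$\delta=N^{-1}\log N$, \eqref{eq:petersson} yields
\[
\langle\lambda_f(p)\rangle\ll p^{1/4}\delta,\qquad
\langle\lambda_f(p)^2\rangle-1\ll p^{1/2}\delta,\qquad
\langle M\rangle\ll\delta\sum_{m\ge3}mp^{-m/4}\ll p^{-3/4}\delta.
\]
By \eqref{eq:M}, $\langle T_p(\lambda_f(p))\rangle$ differs by
$O(p^{-3/4}\delta)$ from \eqref{eq:v} with $v=1$, which is the first value in
\eqref{eq:STCM}. For $p\ge N$ we use only that this value and $T_p(\lambda)$
are both $O(p^{-3/2})$, uniformly for $|\lambda|\le2$. The total error is therefore
\[
\ll\ \frac{|\hphi(0)|}{\log R}\Bigg(\delta\sum_{p<N}\frac{\log p}{p^{3/4}}
+\sum_{p\ge N}\frac{\log p}{p^{3/2}}\Bigg)\ \ll\ N^{-1/2}.\qedhere
\]
\end{proof}

\end{document}
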